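\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{thm}

\def\Z{\mathbb{Z}}
\def\m{\mathfrak m}
\def\H{\mathrm{H}}
\def\K{\mathrm{K}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Image{\operatorname{Im}}
\def\Syz{\operatorname{Syz}}
\def\rhom{\operatorname{\mathbf{R}Hom}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title{Ulrich ideals and an explicit splitting of $\rhom_R(R/I,R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Goto, Takahashi and Taniguchi which
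decomposes $\rhom_R(R/I,R)$ into shifted copies of $R/I$, where $I$ is an Ulrich
ideal of a Cohen--Macaulay local ring $R$. Modulo a parameter ideal, this complex
is built from copies of one column matrix, and the decomposition is the inclusion
of an explicit subcomplex. Nothing about the syzygies of $R/I$ over $R$ is needed.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the derived dual of the residue ring of an Ulrich
ideal.

Let $(R,\m)$ be a Cohen--Macaulay local ring, and let $I$ be an $\m$-primary ideal
having a parameter ideal $Q$ as a reduction. Following Goto, Ozeki, Takahashi,
Watanabe and Yoshida \cite{GOTWY}, one calls $I$ an {\em Ulrich ideal} if $I^2=QI$
and $I/I^2$ is free over $R/I$. The model case is the maximal ideal of a ring of
minimal multiplicity. Goto, Takahashi and Taniguchi \cite{GTT} determined the
complex $\rhom_R(R/I,R)$ for such an ideal, and used it to study Bass numbers,
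G-dimension and almost Gorenstein rings. Our aim is to give a simpler proof of
their theorem, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{GTT}}]\label{intro}
Suppose that $R$ is a Cohen--Macaulay local ring of dimension $d\ge0$, and that $I$
is an Ulrich ideal which has a parameter ideal as a reduction but is not itself a
parameter ideal. Let $I$ be minimally generated by $d+t$ elements, and define
$$
u_i=
\begin{cases}
0 & (i<d),\\
t & (i=d),\\
(t^2-1)t^{i-d-1} & (i>d).
\end{cases}
$$
Then, in the derived category of $R$,
$$
\rhom_R(R/I,R)\cong\bigoplus_{i\in\Z}(R/I)^{\oplus u_i}[-i].
$$
Consequently $\Ext_R^i(R/I,R)\cong(R/I)^{\oplus u_i}$ for all $i\in\Z$.
\end{thm}

The proof in \cite{GTT}, the only earlier one we know, finds the cohomology first
and the complex afterwards. Degrees $d$ and $d+1$ are handled by a long exact
sequence, a diagram of change-of-rings isomorphisms and a projective dimension
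argument. The higher degrees rest on the isomorphisms
$\Syz_R^i(R/I)\cong\Syz_R^d(R/I)^{\oplus t^{i-d}}$ for $i\ge d$ of
\cite[Corollary 7.4]{GOTWY}, which come from the structure theory of the minimal
$R$-free resolution of $R/I$. Finally, a splitting lemma for complexes with
projective cohomology is applied.

We never resolve $R/I$ over $R$. Instead we move the whole complex to $R/Q$, where
it can be written down: each differential is a direct sum of copies of the column
formed by a basis $x_1,\dots,x_t$ of $I/Q$ over $R/I$. The theorem then comes down
to the observation that $(x_1,\dots,x_t)$ is part of a basis of the free
$R/I$-module $(I/Q)^{\oplus t}$ of rank $t^2$. This one observation gives the
freeness of the Ext modules, their ranks and the splitting together. The syzygy
theorem, the long exact sequence and the splitting lemma all drop out. Beyond the
definition of $\rhom$, we quote only two textbook facts about an ideal $Q$
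generated by a regular sequence of length $d$: the module $Q/Q^2$ is $R/Q$-free of
rank $d$, and the Koszul complex is a self-dual free resolution of $R/Q$; see
\cite[Theorem 1.1.8 and Section 1.6]{BH}.

Several ingredients have precedents. The freeness of $I/Q$ is
\cite[Lemma 2.3]{GOTWY}; we prove it again below. The passage to $R/Q$ is Rees's
change of rings (cf.\ \cite[Lemma 3.1.16]{BH}), which \cite{GTT} uses in degree
$d$, and an injection $R/I\to(R/I)^{\oplus t^2}$ also occurs in that proof. Our
resolution over $R/Q$ copies the classical resolution of the residue field of a
local ring with $\m^2=0$; for that case and its Bass numbers see
\cite[Section 10]{AV} and \cite[Introduction]{CSV}. Its syzygies are recorded in
the zero-dimensional case of the proof of \cite[Theorem 3.2]{GOTWY}. What we add
is the use of this resolution in every dimension, and the explicit splitting of
its dual.

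Theorem \ref{intro} is proved in Section \ref{splitting}. Section \ref{almost}
gives a direct route from it to the application to one-dimensional almost
Gorenstein rings that motivated \cite{GTT}.

\begin{notation}
From now on $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d$, and
$\nu(-)$ is the minimal number of generators. For a module $M$, the complex $M[-i]$
consists of $M$ in cohomological degree $i$. For a homomorphism $f$, we write
$f^{\oplus n}$ for the block diagonal sum of $n$ copies of $f$.
\end{notation}

\section{The splitting of $\rhom_R(R/I,R)$}\label{splitting}

This section contains the entire proof of Theorem \ref{intro}. We work in the
following situation.

\begin{setup}\label{setup}
Let $I$, $t=\nu(I)-d$ and $u_i$ be as in Theorem \ref{intro}, and let
$Q\subsetneq I$ be a parameter ideal with $I^2=QI$. As $R$ is Cohen--Macaulay, $Q$
is generated by a regular sequence of length $d$. We set
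$$
S=R/Q,\qquad J=I/Q,\qquad A=R/I=S/J.
$$
Since $I^2\subseteq Q$, the ideal $J$ of $S$ is an $A$-module.
\end{setup}

The Ulrich condition enters only through the next lemma.

\begin{lem}\label{free}
The $A$-module $J$ is free of rank $t$, and $t>0$.
\end{lem}

\begin{proof}
We have $Q/QI\cong(Q/Q^2)\otimes_SA\cong A^{\oplus d}$ and
$I/I^2\cong A^{\oplus(d+t)}$. As $QI=I^2$, the inclusion $Q\subseteq I$ therefore
induces an exact sequence
$$
0\to A^{\oplus d}\xrightarrow{\varphi}A^{\oplus(d+t)}\to J\to0.
$$
Take a nonzero element $\sigma$ of the socle of the Artinian ring $A$. If
$\varphi(v)\in\m A^{\oplus(d+t)}$, then $\varphi(\sigma v)=0$, so $\sigma v=0$ and
no coordinate of $v$ is a unit. Thus $\varphi\otimes_Ak$ is injective, and
$\varphi$ sends a basis to part of a basis. Hence $J\cong A^{\oplus t}$, and $t>0$
because $I\ne Q$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{intro}]
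We pass from $R$ to $S$, write down the complex over $S$, and split it.

\begin{step}\label{s1}
Let $E$ be an injective resolution of $R$. Then $D=\Hom_R(S,E)$ is a bounded below
complex of injective $S$-modules, and $\Hom_R(A,E)=\Hom_S(A,D)$. By the
self-duality of the Koszul complex, $\H^i(D)=\Ext_R^i(S,R)$ is isomorphic to $S$
for $i=d$ and is zero otherwise. Hence $D\cong S[-d]$ in the derived category of
$S$, and we get
$$
\rhom_R(A,R)\cong\rhom_S(A,S)[-d]
$$
in the derived category of $S$, and so in that of $R$.
\end{step}

\begin{step}\label{s2}
By Lemma \ref{free} we can choose an $A$-basis $x_1,\dots,x_t$ of $J$. The row
matrix $\rho=(x_1\ \cdots\ x_t):S^{\oplus t}\to S$ then has image $J$ and kernel
$J^{\oplus t}$. Therefore
$$
\cdots\to S^{\oplus t^3}\xrightarrow{\rho^{\oplus t^2}}S^{\oplus t^2}
\xrightarrow{\rho^{\oplus t}}S^{\oplus t}\xrightarrow{\rho}S\to0
$$
is an $S$-free resolution of $A$: at $S^{\oplus t^n}$ with $n\ge1$, both the image
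and the kernel equal $J^{\oplus t^n}$. Dualizing, we see that $\rhom_S(A,S)$ is
represented by
$$
X=\bigl(0\to S\xrightarrow{\gamma}S^{\oplus t}\xrightarrow{\gamma^{\oplus t}}
S^{\oplus t^2}\xrightarrow{\gamma^{\oplus t^2}}S^{\oplus t^3}\to\cdots\bigr),
$$
where $X^n=S^{\oplus t^n}$ for $n\ge0$, and $\gamma(s)=(sx_1,\dots,sx_t)$.
\end{step}

\begin{step}\label{s3}
Each $x_i$ has annihilator $J$ in $S$, so $\Ker\gamma=J$. Hence the cocycles of $X$
in degree $n$ form the module $J^{\oplus t^n}$.

Let $e_1,\dots,e_t$ be the standard basis of $S^{\oplus t}$. The $t^2$ elements
$x_ie_j$ are an $A$-basis of $J^{\oplus t}$, and they remain one when $x_1e_1$ is
replaced by $\gamma(1)=x_1e_1+\cdots+x_te_t$. Thus
$$
J^{\oplus t}=\Image\gamma\oplus W,\qquad\text{where}\quad
W=\bigoplus_{(i,j)\ne(1,1)}Ax_ie_j\cong A^{\oplus(t^2-1)}.
$$
For $n\ge1$, the sum of $t^{n-1}$ copies of this equality says that
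$W^{\oplus t^{n-1}}$ is a complement to the coboundaries
$(\Image\gamma)^{\oplus t^{n-1}}$ in the cocycles $J^{\oplus t^n}$. In degree zero
there are no nonzero coboundaries. Therefore
$$
Y=\bigl(0\to J\xrightarrow{0}W\xrightarrow{0}W^{\oplus t}\xrightarrow{0}
W^{\oplus t^2}\to\cdots\bigr)
$$
is a subcomplex of $X$, and the inclusion $Y\subseteq X$ is a quasi-isomorphism.
\end{step}

Since $Y^n\cong A^{\oplus u_{n+d}}$ for all $n\in\Z$, we conclude that
$$
\rhom_R(A,R)\cong X[-d]\cong Y[-d]\cong\bigoplus_{i\in\Z}A^{\oplus u_i}[-i].
$$
Taking cohomology gives the assertion on the Ext modules.
\end{proof}

We close the section with two complements.

\begin{rem}
The proof in \cite{GTT} yields the isomorphism in the derived category of $A$ as
well, and that form is used in \cite[Corollary 2.4]{GTT}. It follows at once from
Theorem \ref{intro} by the standard argument. The complex of $A$-modules
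$\Hom_R(A,E)$ has $i$th cohomology $A^{\oplus u_i}$. Lifting a basis of each
cohomology module to cocycles defines an $A$-linear quasi-isomorphism
$\bigoplus_{i\in\Z}A^{\oplus u_i}[-i]\to\Hom_R(A,E)$.
\end{rem}

\begin{rem}
Steps \ref{s1}--\ref{s3} use only that $Q$ is generated by a regular sequence of
length $d$ and that $I/Q\cong(R/I)^{\oplus t}$ with $t>0$. So the decomposition
holds for every pair of ideals $Q\subsetneq I$ with these two properties, in any
commutative ring. Even in a Cohen--Macaulay local ring, this covers $\m$-primary
ideals that are not Ulrich; see \cite[Remark 2.5]{GOTWY} for an example.
\end{rem}

\section{Ulrich ideals of one-dimensional almost Gorenstein rings}\label{almost}

In this section we keep Setup \ref{setup} and assume that $d=1$. In this dimension,
$R$ is {\em almost Gorenstein} in the sense of \cite{GTT0} if it has a canonical
module $\K_R$ and there is an exact sequence
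$$
0\to R\to\K_R\to C\to0
$$
with $\m C=0$. The following result was first obtained by K.-i.~Watanabe for
monomial ideals of numerical semigroup rings, as reported in \cite{GTT}. The proof
in \cite{GTT} goes through G-dimension and the G-regularity of non-Gorenstein
almost Gorenstein rings. We compare Ext modules along the sequence above, as in
\cite[Corollary 2.13]{GTT}, but one degree higher, which makes those tools
unnecessary.

\begin{cor}[{\cite[Theorem 2.14(1)]{GTT}}]
If $R$ is almost Gorenstein but not Gorenstein, then $I=\m$.
\end{cor}

\begin{proof}
As $R$ is not Gorenstein, $C\cong k^{\oplus c}$ for some $c>0$. Since $\K_R$ has
injective dimension one, the exact sequence above gives
$$
\Ext_R^3(R/I,R)\cong\Ext_R^2(R/I,k)^{\oplus c}.
$$
The right-hand side is nonzero. Indeed, otherwise $I$ would be free, hence
principal, whereas $\nu(I)=t+1\ge2$. By Theorem \ref{intro} the left-hand side is
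free over $R/I$. Thus $\m$ kills a nonzero free $R/I$-module, and $I=\m$.
\end{proof}

\end{document}
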